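\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\FF}{{\mathfrak F}}
\newcommand{\hF}{\tfrac{1}{2}{\mathfrak F}_A}
\newcommand{\rA}{{\mathfrak r}_A}
\newcommand{\cA}{{\mathfrak c}_A}
\newcommand{\UU}{{\mathcal U}}

\begin{document}

\title[Elementary order theory in operator algebras]{Order and approximate
identities in operator algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blecher and Read characterized the operator algebras with a contractive
approximate identity by a list of order properties, among them cofinality
in a generated $C^*$-algebra. We prove their theorem in full from one
geometric series and a few identities for the resolvent $(1+x)^{-1}$.
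The proof needs no second duals, $M$-ideals, separation theorems, Cohen
factorization, or roots of nonselfadjoint operators. Read's theorem on
approximate identities, on which the original proof rests, becomes a
corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an {\em operator algebra}, that is, a norm closed algebra of
bounded operators on a complex Hilbert space. One says that $A$ is {\em
approximately unital} if it has a contractive approximate identity (cai).

Such an algebra may contain no positive operator other than $0$. In
\cite{BRI,BRII,BR,Read} Blecher and Read developed substitutes for the
missing positive cone, namely
$$\rA = \{ a \in A : \re a \geq 0 \}, \qquad
\FF_A = \{ a \in A : \Vert 1 - a \Vert \leq 1 \}, \qquad
\cA = {\mathbb R}_+ \FF_A .$$
The elements of $\rA$ are called {\em accretive}, and $b \preccurlyeq a$
means that $\re b \leq \re a$. Their Theorem 2.1 in \cite{BR}, which is
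Theorem \ref{main} below, says that $A$ is approximately unital exactly
when these cones are large, in any of several senses. For instance, this
happens exactly when each positive strict contraction in a $C^*$-algebra
generated by $A$ is dominated by an element of $\hF$, and exactly when each
strict contraction in $A$ is a difference of two elements of $\hF$. Jordan
and real versions were given later in \cite{BW,BT}.

The proof in \cite{BR} draws on a good deal of earlier theory. The
domination is obtained from Read's theorem \cite{Read} that $A$ has a cai in
$\hF$, from an adaptation of Cohen's factorization argument \cite{BOZ}, and
from the monotonicity of the sequence $\re (a^{1/n})$ for $a \in \hF$
\cite{BBS}. The decomposition of strict contractions is quoted from
\cite[Theorem 6.1]{BOZ}. The converse uses support projections in the second
dual and the duality theory of ordered Banach spaces. As for Read's theorem,
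the shortest proofs known to us are those of Blecher \cite[Section 2]{Bnpi}
and of Blecher and Ozawa \cite[Section 5]{BOZ}, and both rest on $M$-ideals.
The former passes to the second dual, and then applies the proximinality of
$M$-ideals, Mazur's theorem, roots, and von Neumann's inequality. Its key
lemma also gives part of the domination statement directly; see Remark 2
after \cite[Theorem 2.1]{BR}.

Here we replace all of this by direct computation. The idea is to give up
control of the norm at first. If the dominating element may be large, then
it can be written down as a geometric series in the terms of an arbitrary
cai, and its numerical range can be kept in as thin a sector as we please.
The map $x \mapsto x(1+x)^{-1}$ then carries it into $\hF$, preserving the
sector and giving the required lower bound. The same map produces a cai in
the converse direction. The rest of this section contains notation and two
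standard lemmas, with proofs. Section 2 contains the series, the theorem, and
the deduction of Read's theorem. We assume only the elementary theory of
positive elements in a $C^*$-algebra, including the operator monotonicity of
the square root.

Throughout, $B$ is a $C^*$-algebra generated by $A$, and $1$ is the identity
of a unital $C^*$-algebra containing $B$. The open unit balls of $A$ and $B$
are $\UU_A$ and $\UU_B$. We put $\re a = (a+a^*)/2$, $\im a = (a-a^*)/2i$
and $|a| = (a^*a)^{1/2}$. Expanding $(1-2a)^*(1-2a)$ and $(1-2a)(1-2a)^*$
shows that for $a \in A$,
\begin{equation} \label{half}
a \in \hF \iff \Vert 1 - 2a \Vert \leq 1 \iff a^* a \leq \re a
\iff a a^* \leq \re a .
\end{equation}
Thus the choice of unitization is immaterial, $\hF$ consists of accretive
contractions, and $\hF \subset \cA \subset \rA$.

When we say that $a \in \hF$ can be chosen {\em nearly positive}, we mean
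that for each $\epsilon \in (0,1]$ it can be chosen so that
\begin{equation} \label{near}
\pm \im a \leq \epsilon \re a .
\end{equation}
The numerical range of $a$ then lies in the sector $|\im z| \leq \epsilon
\re z$, and $a$ is within $\epsilon$ of the positive operator $\re a$. This
is what the term requires in \cite{BR}.

The first lemma is well known (cf.\ \cite[Lemmas 2.1.6 and 2.1.7]{BLM}).

\begin{lemma} \label{cai}
If $(e_t)$ is a cai for $A$, then $e_t g \to g$ and $e_t^* g \to g$ for all
$g \in B$.
\end{lemma}

\begin{proof}
A contraction $e$ satisfies $(1-e)(1-e^*) \leq 2 \re (1-e)$, so that
$$\Vert (1-e^*) g \Vert^2 \leq 2 \Vert g \Vert \, \Vert (1-e) g \Vert .$$
The same holds with $e$ and $e^*$ exchanged. Hence $e_t g \to g$ if and only
if $e_t^* g \to g$. The elements $g \in B$ with this property form a closed
right ideal. This contains $a$ and $a^*$ for each $a \in A$, since $e_t a \to
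a$ and $e_t^* a^* = (a e_t)^* \to a^*$. So it is all of $B$.
\end{proof}

The second lemma concerns the {\em $\FF$-transform} $\FF(x) = x(1+x)^{-1}$,
which Blecher and Read used to pass from $\rA$ to $\hF$ (see \cite{BRII} and
\cite[Lemma 2.5]{BR}). Part (2) is a form of the inequality $\re (z^{-1})
\leq (\re z)^{-1}$, familiar from matrix analysis (see e.g.\ \cite{Mat}).

\begin{lemma} \label{transform}
Let $x \in \rA$. Then $r = (1+x)^{-1}$ exists, and $a = \FF(x) = xr = 1-r$
belongs to $\hF$. Moreover:
\begin{itemize}
\item[(1)] $r^* (\re x) r \leq \re a$ and $r^* (\im x) r = \im a$.
\item[(2)] If $b \in \UU_B$ is positive and $\re x \geq b(1-b)^{-1}$, then
$\re a \geq b$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $s > 0$ we have $\Vert 1 - s(1+x) \Vert^2 \leq 1 - 2s + s^2 \Vert
1+x \Vert^2 < 1$. By the Neumann series $r$ exists in $A + {\mathbb C} 1$,
and so $a \in A$. Since $r^*(1+x^*) = 1$,
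$$a = r^* (1+x^*) x r = r^* x r + a^* a .$$
Taking real and imaginary parts gives (1). It also gives $a^* a \leq \re a$,
so that $a \in \hF$.

For (2) let $d = 1-b$. Then $d^{-1} = 1 + b(1-b)^{-1} \leq 1 + \re x$. Since
$r = r^*(1+x^*) r$, we get $r^* d^{-1} r \leq \re r$. Therefore
\[
0 \leq (r-d)^* d^{-1} (r-d) = r^* d^{-1} r - 2 \re r + d
\leq d - \re r = \re a - b . \qedhere
\]
\end{proof}

\section{Cofinality and approximate identities}

The following lemma is the main step. It places no restriction on the norm
of $x$.

\begin{lemma} \label{series}
Suppose that $A$ has a cai $(e_t)$. For every $h \in B_+$ and $K \geq 1$
there exists $x \in A$ such that $\re x \pm K \im x \geq h$ for both signs.
\end{lemma}

\begin{proof}
Put
$$u_t = \re e_t - K \, |\im e_t| , \qquad \theta = (1+K)^{-2}, \qquad
q = (1 - \theta/2)^{1/2} < 1 .$$
Then $u_t$ is a selfadjoint element of $B$, with $\theta u_t^2 \leq 1$, and
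$\theta \leq \frac{1}{4}$. For $g \in B$, Lemma \ref{cai} gives $(\re e_t) g
\to g$ and $\Vert \, |\im e_t| \, g \Vert = \Vert (\im e_t) g \Vert \to 0$.
Hence $u_t g \to g$.

Given $g \in B$ with $0 \leq g \leq 1$, choose $t$ with $\Vert u_t g - g
\Vert \leq \frac{1}{4}$. Then $u_t g + g u_t \geq 2g - \frac{1}{2}$, and so
$$(g - \theta u_t)^2 = g^2 - \theta (u_t g + g u_t) + \theta^2 u_t^2
\leq (1 - 2\theta) g + \tfrac{3}{2} \theta \leq q^2 .$$
Thus $g' = q^{-1} |g - \theta u_t|$ is again a positive contraction in $B$,
and $g \leq \theta u_t + q g'$.

By scaling we may assume that $h \leq 1$. Starting at $g_0 = h$ and
repeating the last step, we obtain indices $t_n$ and positive contractions
$g_n \in B$ with $g_n \leq \theta u_{t_n} + q g_{n+1}$. So $h \leq \theta
\sum_{n < N} q^n u_{t_n} + q^N$ for every $N$. Let
$$x = \theta \sum_{n=0}^\infty q^n e_{t_n} \in A .$$
Since $u_t \leq \re e_t \pm K \im e_t$, letting $N \to \infty$ gives $h \leq
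\re x \pm K \im x$.
\end{proof}

We number the conditions below as in \cite[Theorem 2.1]{BR}.

\begin{theorem}[Blecher--Read] \label{main}
For an operator algebra $A$, and a $C^*$-algebra $B$ generated by $A$, these
conditions are equivalent:
\begin{itemize}
\item[(1)] $A$ has a cai.
\item[(2)] Each positive $b \in \UU_B$ satisfies $b \preccurlyeq a$ for some
$a \in \cA$.
\item[(2$'$)] Each positive $b \in \UU_B$ satisfies $b \preccurlyeq a$ for
some $a \in \hF$, which can be chosen nearly positive.
\item[(3)] Any two elements $x, y \in \UU_A$ have a common
$\preccurlyeq$-upper bound $a \in \hF$, which can be chosen nearly positive.
\item[(4)] Each $b \in \UU_A$ satisfies $-a \preccurlyeq b \preccurlyeq a$
for some $a \in \hF$, which can be chosen nearly positive.
\item[(5)] $\UU_A \subset \hF - \hF$.
\item[(6)] $A = \rA - \rA$.
\item[(7)] $A = \cA - \cA$.
\end{itemize}
\end{theorem}

\begin{proof}
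We first show that (1) implies the following.
\begin{itemize}
\item[($*$)] If $b_1, b_2 \in \UU_B$ are positive and $\epsilon \in (0,1]$,
then some $a \in \hF$ satisfies $\re a \geq b_1$, $\re a \geq b_2$, and
\eqref{near}.
\end{itemize}
Apply Lemma \ref{series} with $h = b_1 (1-b_1)^{-1} + b_2 (1-b_2)^{-1}$ and
$K = 1/\epsilon$. The resulting $x \in A$ has $\re x \geq h \geq 0$ and $\pm
\im x \leq \epsilon \re x$. Let $a = \FF(x) \in \hF$. Then \eqref{near} holds
by Lemma \ref{transform} (1), and $\re a \geq b_j$ for $j = 1, 2$ by Lemma
\ref{transform} (2).

\smallskip

(1) $\Rightarrow$ (2$'$) \ Use ($*$) with $b_1 = b_2 = b$.

\smallskip

(1) $\Rightarrow$ (3) \ Use ($*$) with $b_1 = |\re x|$ and $b_2 = |\re y|$.

\smallskip

(1) $\Rightarrow$ (5) \ Given $b \in \UU_A$, use ($*$) with the positive
elements $b_1 = 1 - (1-|b|)^2$ and $b_2 = 1 - (1-|b^*|)^2$ of $\UU_B$. Let
$c = 1-a$. By \eqref{half},
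$$c^* c \leq 1 - \re a \leq (1-|b|)^2, \qquad
c c^* \leq 1 - \re a \leq (1-|b^*|)^2 .$$
Taking square roots, $|c| + |b| \leq 1$ and $|c^*| + |b^*| \leq 1$. For any
operator $z$, the selfadjoint matrix $\tilde{z} = \left[
\begin{smallmatrix} 0 & z \\ z^* & 0 \end{smallmatrix} \right]$ has norm
$\Vert z \Vert$ and absolute value $|z^*| \oplus |z|$. So for all four
choices of signs,
$$\pm \tilde{c} \pm \tilde{b} \leq |\tilde{c}| + |\tilde{b}| \leq 1 .$$
Hence $\Vert 1 - a \pm b \Vert \leq 1$. That is, $\frac{1}{2}(a+b)$ and
$\frac{1}{2}(a-b)$ lie in $\hF$, and their difference is $b$.

\smallskip

The implications (2$'$) $\Rightarrow$ (2) and (5) $\Rightarrow$ (7)
$\Rightarrow$ (6) follow from the inclusions $\hF \subset \cA \subset \rA$
and scaling. For (3) $\Rightarrow$ (4), take $x = b$ and $y = -b$.

\smallskip

(2) or (4) $\Rightarrow$ (6) \ Let $z \in \UU_A$. Applying (2) to $|\re z|$,
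or (4) to $z$, gives $a \in \rA$ with $z \preccurlyeq a$. Then $z = a - (a-z)
\in \rA - \rA$. Now scale.

\smallskip

(6) $\Rightarrow$ (1) \ Let $x_1, \ldots, x_n \in \rA$ and $m > 0$. Put
$$y_j = \FF(x_j), \qquad x = m (y_1 + \cdots + y_n), \qquad e = \FF(x),
\qquad r = 1-e .$$
By Lemma \ref{transform} each $y_j$ lies in $\hF$, so $x \in \rA$ and $e \in
\hF$. By \eqref{half} we have $m \, y_j^* y_j \leq m \re y_j \leq \re x$.
So by Lemma \ref{transform} (1),
$$m \, (y_j r)^* (y_j r) \leq r^* (\re x) r \leq \re e \leq 1 .$$
Since $x_j = (1+x_j) y_j$, it follows that
$$\Vert x_j - x_j e \Vert = \Vert (1+x_j) y_j r \Vert
\leq m^{-1/2} \, \Vert 1 + x_j \Vert .$$
The same construction, applied to $x_1^*, \ldots, x_n^*$ in the algebra of
adjoints of elements of $A$, produces $e^*$. So $\Vert x_j - e x_j \Vert$
obeys the same bound. As $\rA$ spans $A$ and $m$ is arbitrary, for each
finite set $F \subset A$ and each $\delta > 0$ there is an $e \in \hF$ with
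$\Vert z - ze \Vert < \delta$ and $\Vert z - ez \Vert < \delta$ for all $z
\in F$. These elements, indexed by the pairs $(F,\delta)$, form a cai.
\end{proof}

{\bf Remarks.} 1) \ The iteration in Lemma \ref{series} is the one from the
classical proofs of the Tietze and open mapping theorems. A series in the
terms of a cai also occurs in Cohen's method, and so in the proof in
\cite{BR}, but there the terms are already known to lie in $\hF$. In Lemma
\ref{series} no term need be accretive, because each error is absorbed by
the later terms. The estimate for $(g - \theta u_t)^2$ takes the place of
the $M$-ideal argument in \cite[Lemma 2.1]{Bnpi}, which is the closest
earlier result that we know of with a proof independent of Read's theorem.

\smallskip

2) \ Two other devices come from $C^*$-algebra theory. Adding the elements
$b_j (1-b_j)^{-1}$ and transforming back is the usual way to show that the
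positive part of $\UU_B$ is directed \cite[Theorem 1.4.2]{Ped}. The proof of
(6) $\Rightarrow$ (1), an implication first obtained in \cite[Section
4]{BRII}, adapts the classical construction of an approximate identity by
resolvents \cite[1.7.2]{Dix}.

\medskip

The cai built in the last part of the proof lies in $\hF$, so Read's theorem
has already been proved. Its nearly positive form (cf.\ \cite[Theorem
2.4]{BRI}) follows as well. That Read's theorem can be recovered from
cofinality was noted in \cite{BR}, after Proposition 4.9 there.

\begin{corollary}[Read's theorem] \label{read}
If $A$ is approximately unital and $\epsilon \in (0,1]$, then $A$ has a cai
in $\hF$ whose terms all satisfy \eqref{near}.
\end{corollary}

\begin{proof}
Let $(b_t)$ be a positive approximate identity for $B$ in $\UU_B$. By (2$'$)
choose $a_t \in \hF$ satisfying \eqref{near}, with $\re a_t \geq b_t$. By
\eqref{half}, both $(1-a_t)^*(1-a_t)$ and $(1-a_t)(1-a_t)^*$ are at most $1 -
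b_t$. Hence for $z \in A$,
\[
\Vert (1-a_t) z \Vert^2 \leq \Vert z^* (1-b_t) z \Vert \to 0, \qquad
\Vert z (1-a_t) \Vert^2 \leq \Vert z (1-b_t) z^* \Vert \to 0 . \qedhere
\]
\end{proof}

\end{document}
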